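\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{enumerate}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{question}[lemma]{Question}
\newtheorem*{defi}{Definition}

\newcommand{\Hom}{\mathsf{hom}}
\newcommand{\inj}{\mathsf{inj}}
\newcommand{\ir}{\hat{i}_R}
\newcommand{\hr}{\hat{h}_R}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}

\title{Logarithmic convergence of arbitrary projective planes\\ and of Steiner systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Borb\'enyi, Fekete, Hru\v{s}kov\'a and Lamaison proved that the incidence graphs of the planes $PG(2,q)$ have the same log-limit as a random bipartite graph. We prove this for all finite projective planes, and we determine the number of homomorphisms from any fixed graph up to a factor $1+O(1/q)$. The convergence follows from a codegree criterion, which also applies to Steiner systems in a continuous range of parameters. On the other hand, neither the spectrum nor finitely many homomorphism numbers can force this limit. We answer all four questions posed in their paper.
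\end{abstract}

\section{Introduction}

The limit theory of dense graphs \cite{LS} describes a large graph by the densities of small graphs in it. Along a sparse sequence these densities tend to zero, but they may do so at very different rates. Logarithmic convergence, introduced by Szegedy \cite{Sz} in connection with Sidorenko's conjecture, is a limit notion that records the rates.

As in \cite{Sz,BFHL}, we work in the class $\mathcal{B}$ of finite bipartite graphs with labelled vertex classes $V_1,V_2$, and homomorphisms must respect the labels. We write $v_i(H)=|V_i(H)|$, $v(H)=|V(H)|$ and $e(H)=|E(H)|$. With $\Hom(H,G)$ denoting the number of homomorphisms from $H$ to $G$, let
\[
t_B(H,G)=\frac{\Hom(H,G)}{v_1(G)^{v_1(H)}\,v_2(G)^{v_2(H)}},\qquad
h(H,G)=\frac{\log t_B(H,G)}{\log t_B(K_2,G)}.
\]

\begin{defi}[Log-convergence]
A sequence $(G_n)$ in $\mathcal{B}$ log-converges if $h(H,G_n)$ converges for every $H\in\mathcal{B}$ with at least one edge. Its limit is the vector of these limits.
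\end{defi}

The basic examples come from random graphs. Given a partition $\cP$ of $V(H)$ in which each part lies within one class, the \emph{collapse} $H/\cP$ is the simple graph obtained by merging every part into one vertex. For real parameters $a,b$ put
\[
\ir(H)=a\,v_1(H)+b\,v_2(H)-e(H),\qquad \hr(H)=\max_{\cP}\ir(H/\cP).
\]
Szegedy \cite{Sz} showed that the random graph with classes of sizes $q^a$ and $q^b$ and with edge probability $1/q$ has the limit $R_{a,b}$ given by
\[
R_{a,b}(H)=a\,v_1(H)+b\,v_2(H)-\hr(H).
\]
In his notation this is $R(\beta,\alpha)$ with $\beta=1-\frac1{a+b}$ and $\alpha=\frac a{a+b}$. In particular, $R_{2,2}=R(3/4,1/2)$.

Answering a question of Szegedy, Borb\'enyi, Fekete, Hru\v{s}kov\'a and Lamaison \cite[Theorem 2]{BFHL} proved that the incidence graphs of the planes $PG(2,q)$ log-converge to $R(3/4,1/2)$. Equivalently, they receive $q^{\hr(H)+o(1)}$ homomorphisms from each $H$, where $a=b=2$. The proof uses the 2-transitivity of the automorphism group, and Question 19 of \cite{BFHL} asks about other planes. Our first theorem answers this question and replaces the factor $q^{o(1)}$ by an explicit constant.

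\begin{theorem}\label{thm:planes}
Let $a=b=2$ and $H\in\mathcal{B}$. Let $c(H)$ be the number of partitions $\cP$ such that $H/\cP$ is $C_4$-free and $\ir(H/\cP)=\hr(H)$. Then $c(H)\geq1$, and the incidence graph $G$ of any projective plane of order $q$ satisfies
\[
\Hom(H,G)=\bigl(c(H)+O_H(1/q)\bigr)\,q^{\hr(H)}.
\]
In particular, the incidence graphs of any sequence of finite projective planes whose orders tend to infinity log-converge to $R(3/4,1/2)$.
\end{theorem}

The convergence in fact needs no geometry. For dense graphs, quasirandomness follows from a condition on codegrees \cite{CGW}, and we prove a logarithmic counterpart of this. Call $(a,b)$ \emph{admissible} if $b\geq2$ is an integer, and either $a\geq2$ is an integer or $1<a\leq\frac{2b}{b+1}$.

\begin{theorem}\label{thm:codegree}
Let $(a,b)$ be admissible and let $q=q_n\to\infty$. Suppose that the following hold in $G_n$ for all $j\geq0$, uniformly in the choice of vertices.
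\begin{enumerate}[(i)]
\item Any $j$ distinct vertices of $V_2$ have $q^{a-j+o(1)}$ common neighbours in $V_1$ if $j\leq a$, and at most $q^{o(1)}$ if $j>a$.
\item Any $j$ distinct vertices of $V_1$ have $q^{b-j+o(1)}$ common neighbours in $V_2$ if $j\leq b$, and at most $q^{o(1)}$ if $j>b$.
\end{enumerate}
Then $(G_n)$ log-converges to $R_{a,b}$.
\end{theorem}

The case $j=0$ prescribes the sizes of the classes. Recall that a Steiner system $S(t,k,n)$ is a family of $k$-element blocks on $n$ points in which any $t$ points lie in exactly one block.

\begin{corollary}\label{cor:steiner}
Fix $t\geq2$ and $0<\gamma\leq\frac{t-1}{2t}$. The point--block incidence graphs of any sequence of Steiner systems $S(t,k,n)$ with $n\to\infty$ and $k=n^{\gamma+o(1)}$ log-converge to $R_{1/(1-\gamma),\,t}$.
\end{corollary}

For example, for fixed $m\geq4$ the point--line incidence graphs of the projective spaces of dimension $m$ log-converge to $R\bigl(\frac{2m-1}{3m-2},\frac{m}{3m-2}\bigr)$.

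Incidence graphs of projective planes are extremal among bipartite $C_4$-free graphs. For graphs that are only asymptotically extremal, we obtain a necessary and sufficient condition. The $C_4$-free case is $t=1$.

\begin{theorem}\label{thm:extremal}
Fix an integer $t\geq1$. Let $G_n$ have $n$ vertices in each class and $(\sqrt t+o(1))n^{3/2}$ edges, and suppose that no two vertices have more than $t$ common neighbours. Then $(G_n)$ log-converges to $R(3/4,1/2)$ if and only if its maximum degree is $n^{1/2+o(1)}$.
\end{theorem}

Questions 20 and 21 of \cite{BFHL} ask whether convergence to $R(3/4,1/2)$ can be recognised from finitely many test graphs, or from the spectrum. Both answers are negative, even for small perturbations of a plane. Let $\Pi_q$ denote the incidence graph of $PG(2,q)$.

\begin{theorem}\label{thm:spectrum}
Fix an integer $m\geq3$, and let $q=r^m$, where $r$ runs through the odd primes. One can add edges to $\Pi_q$ in two ways, obtaining graphs $G_q,G_q'\in\mathcal{B}$ with all degrees $(1+o(1))q$, so that
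\begin{enumerate}[(a)]
\item $G_q$ and $G'_q$ have the same spectrum;
\item $(G_q)$ log-converges to $R(3/4,1/2)$;
\item $\Hom(H,G_q')=(1+o(1))\Hom(H,\Pi_q)$ whenever $v(H)\leq m$;
\item no subsequence of $(G'_q)$ log-converges to $R(3/4,1/2)$.
\end{enumerate}
\end{theorem}

The codegrees of $G_q'$ will lie between $1$ and $O(q^{1/m})$. Hence the bound $q^{o(1)}$ on codegrees in the case $a=b=2$ of Theorem~\ref{thm:codegree} cannot be relaxed to $q^{\varepsilon}$ for any fixed $\varepsilon>0$. The last question of \cite{BFHL} is answered in Section~\ref{sec:discussion}.

From \cite{BFHL} we take the plan of deleting vertices of small degree and comparing what remains with its collapses onto stars. The new ingredient is Proposition~\ref{prop:order}, a statement about orderings of $V(H)$ that does not involve the host graph. We prove it by averaging over an $st$-numbering and its reverse. Playing an ordering against its reverse is a known device in the study of dynamic monopolies, see for instance \cite{KSZ}.

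\section{Preliminaries}\label{sec:prelim}

Throughout, $a,b>1$ and $x_+=\max\{x,0\}$. The \emph{weight} $w(u)$ of a vertex $u$ is $a$ if $u\in V_1$ and $b$ if $u\in V_2$. Implied constants may depend on the test graph.

If $v_1(G_n)=q^{a+o(1)}$, $v_2(G_n)=q^{b+o(1)}$ and $e(G_n)=q^{a+b-1+o(1)}$, then $t_B(K_2,G_n)=q^{-1+o(1)}$. In this situation, log-convergence to $R_{a,b}$ is equivalent to
\begin{equation}\label{eq:goal}
\Hom(H,G_n)=q^{\hr(H)+o(1)}\qquad\text{for every }H\in\mathcal{B}.
\end{equation}
Let $\inj(H,G)$ be the number of injective homomorphisms. Sorting homomorphisms by their fibres gives
\begin{equation}\label{eq:fibres}
\Hom(H,G)=\sum_{\cP}\inj(H/\cP,G).
\end{equation}
If $F$ is a collapse of $H$, then $\hr(F)\leq\hr(H)$ and $\Hom(F,G)\leq\Hom(H,G)$. If $H$ has no isolated vertices, then merging all of $V_1$, or all of $V_2$, produces a star. Therefore
\begin{equation}\label{eq:stars}
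\hr(H)\geq a+(b-1)v_2(H)\qquad\text{and}\qquad \hr(H)\geq b+(a-1)v_1(H).
\end{equation}

\begin{defi}
A graph $H$ is \emph{tight} if $\ir(H)=\hr(H)$. It is \emph{critical} if $\ir(H)>\ir(F)$ for every proper collapse $F$ of $H$.
\end{defi}

Critical graphs, called $R$-critical in \cite{BFHL}, are tight. Every $H$ has a critical collapse $F$ with $\ir(F)=\hr(H)$: among the collapses attaining the maximum, take one with the fewest vertices.

\begin{lemma}\label{lem:mono}
If $F$ is a subgraph of $H$, then $\hr(H)-\ir(H)\geq\hr(F)-\ir(F)$. Subgraphs of tight graphs are tight, and subgraphs of critical graphs are critical.
\end{lemma}

\begin{proof}
Extend a partition $\cP$ of $V(F)$ to $V(H)$ by singletons. Collapsing removes the same total weight from $H$ as from $F$, and $e(H/\cP)\leq e(F/\cP)+e(H)-e(F)$. Thus $\ir(H/\cP)-\ir(H)\geq\ir(F/\cP)-\ir(F)$, which implies all three claims.
\end{proof}

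We will embed graphs one vertex at a time.

\begin{defi}[Cost]
Given an ordering of $V(H)$, let $d^-(u)$ be the number of neighbours of $u$ that precede it. The \emph{cost} of $u$ is $(w(u)-d^-(u))_+$, and the cost of the ordering is the sum of the costs of all vertices. We write $\kappa(H,z)$ for the least cost of an ordering that begins with $z$. An ordering is \emph{degenerate} if $d^-(u)\leq w(u)$ for all $u$.
\end{defi}

This is the cost that appears in the problem of partial incentives \cite{CGRV}, with thresholds $w$. Since $\sum_u(w(u)-d^-(u))=\ir(H)$, every ordering costs at least $\ir(H)$, with equality exactly when it is degenerate.

For $q,K\geq1$, call $G$ \emph{$(q,K)$-bounded} if, for all $j\geq0$, any $j$ distinct vertices of $V_2(G)$ have at most $Kq^{(a-j)_+}$ common neighbours in $V_1(G)$, and any $j$ distinct vertices of $V_1(G)$ have at most $Kq^{(b-j)_+}$ common neighbours in $V_2(G)$.

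\begin{lemma}\label{lem:count}
Let $G$ be $(q,K)$-bounded and let $V(H)$ be ordered. The number of injective homomorphisms $H\to G$ with prescribed values on the first $s\geq0$ vertices is at most $K^{v(H)-s}q^{C}$, where $C$ is the total cost of the remaining vertices.
\end{lemma}

\begin{proof}
Choose the images in order. The earlier neighbours of $u$ have $d^-(u)$ distinct images, so there are at most $Kq^{(w(u)-d^-(u))_+}$ choices for $u$.
\end{proof}

Finally, we quote the existence of $st$-numberings.

\begin{lemma}[Lempel, Even and Cederbaum \cite{LEC}]\label{lem:st}
Let $B$ be a $2$-connected graph and let $xy$ be an edge of $B$. Then $V(B)$ has an ordering that begins with $x$ and ends with $y$, in which every other vertex has both an earlier and a later neighbour.
\end{lemma}

\section{Proofs of Theorems~\ref{thm:planes} and~\ref{thm:codegree}}\label{sec:main}

Both theorems rest on the following dichotomy.

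\begin{proposition}\label{prop:order}
Let $(a,b)$ be admissible, $H\in\mathcal{B}$ and $z\in V(H)$. Then
\[
\kappa(H,z)=\ir(H)\qquad\text{or}\qquad\kappa(H,z)<\hr(H).
\]
\end{proposition}

We derive its consequences first and prove it at the end of the section.

\begin{corollary}\label{cor:upper}
Let $(a,b)$ be admissible and $H\in\mathcal{B}$.
\begin{enumerate}[(a)]
\item We have $\kappa(H,z)\leq\hr(H)$ for every $z\in V(H)$.
\item If $H$ is tight, then it has a degenerate ordering.
\item If $G$ is $(q,K)$-bounded, then $\Hom(H,G)=O\bigl(K^{v(H)}q^{\hr(H)}\bigr)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) is immediate. For tight $H$, the second alternative of the proposition would contradict $\kappa(H,z)\geq\ir(H)$, which gives (b). For (c), apply (a) and Lemma~\ref{lem:count} to each term of \eqref{eq:fibres}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:codegree}]
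We check \eqref{eq:goal}. The graphs $G_n$ are $(q,q^{o(1)})$-bounded, so the upper bound is Corollary~\ref{cor:upper}(c).

For the lower bound, let $F$ be a critical collapse of $H$ with $\ir(F)=\hr(H)$. Build a homomorphism from $F$ along a degenerate ordering. When we reach $u$, the images of its earlier neighbours form a set of $j\leq d^-(u)\leq w(u)$ vertices. There are thus at least $q^{w(u)-d^-(u)-o(1)}$ choices for $u$. Hence $\Hom(H,G_n)\geq\Hom(F,G_n)\geq q^{\ir(F)-o(1)}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:steiner}]
Let $V_1$ consist of the points and $V_2$ of the blocks. Put $q=n/k$, $a=1/(1-\gamma)$ and $b=t$. The assumption on $\gamma$ says precisely that $1<a\leq\frac{2b}{b+1}$. There are $q^{a+o(1)}$ points, each block contains $q^{a-1+o(1)}$ of them, and two blocks share fewer than $t$. Any $j\leq t$ points lie in $\binom{n-j}{t-j}/\binom{k-j}{t-j}=(1+o(1))q^{t-j}$ blocks, and more than $t$ points lie in at most one. So Theorem~\ref{thm:codegree} applies.
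\end{proof}

To find the leading constant for planes, we use a recursion of the kind introduced by Glynn \cite{Glynn} for counting arcs (see also \cite{KKLPW}). Proposition~\ref{prop:order} controls its error terms.

\begin{proof}[Proof of Theorem~\ref{thm:planes}]
Now $a=b=2$, so all costs are integers, and $G$ is $(q,2)$-bounded. Merging two vertices that have $j$ common neighbours changes $\ir$ by $j-2$. Critical graphs are therefore $C_4$-free, and so $c(H)\geq1$.

Let $F$ be a collapse of $H$ with $\ir(F)<\hr(H)$. As $\hr(F)\leq\hr(H)$, both alternatives of Proposition~\ref{prop:order} give $\kappa(F,z)\leq\hr(H)-1$. By Lemma~\ref{lem:count},
\begin{equation}\label{eq:small}
\inj(F,G)=O\bigl(q^{\hr(H)-1}\bigr)\quad\text{for every collapse $F$ of $H$ with }\ir(F)<\hr(H).
\end{equation}
Collapses that contain $C_4$ contribute nothing to \eqref{eq:fibres}. The remaining $c(H)$ collapses are tight and $C_4$-free, so it suffices to show that every tight $C_4$-free graph $F$ satisfies
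\begin{equation}\label{eq:tight}
\inj(F,G)=(1+O(1/q))\,q^{\ir(F)}.
\end{equation}

We use induction on $v(F)$, starting from the graph with no vertices. The last vertex $u$ of a degenerate ordering of $F$ has degree $j\leq2$. The graph $F-u$ is $C_4$-free, and it is tight by Lemma~\ref{lem:mono}. Every injective homomorphism from $F-u$ has exactly $N_j$ extensions to a homomorphism from $F$, where $N_0=q^2+q+1$, $N_1=q+1$ and $N_2=1$. An extension that is not injective identifies $u$ with exactly one other vertex $x$ of its class. Writing $F_x$ for the corresponding collapse, we get
\[
\inj(F,G)=N_j\,\inj(F-u,G)-\sum_x\inj(F_x,G).
\]
By induction, the first term is $(1+O(1/q))q^{2-j+\ir(F-u)}=(1+O(1/q))q^{\ir(F)}$. Since $u$ and $x$ have at most one common neighbour, $\ir(F_x)<\ir(F)=\hr(F)$. Applying \eqref{eq:small} with $F$ in place of $H$ bounds the sum by $O(q^{\ir(F)-1})$. This proves \eqref{eq:tight}. Log-convergence follows from \eqref{eq:goal}.
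\end{proof}

The proof of Proposition~\ref{prop:order} reduces to the 2-connected case, which is the following lemma. It takes the place of \cite[Lemma 16]{BFHL}.

\begin{lemma}\label{lem:block}
Let $(a,b)$ be admissible, let $B\in\mathcal{B}$ be $2$-connected, and let $x\in V(B)$. If $d(u)>w(u)$ for all $u\neq x$, then $\kappa(B,x)<\hr(B)$.
\end{lemma}

\begin{proof}
Choose a neighbour $y$ of $x$, and let $x,u_1,\dots,u_m=y$ be an ordering given by Lemma~\ref{lem:st}. We consider it together with the ordering $x,u_m,\dots,u_1$. For $u\neq x$, let $f(u)$ and $g(u)$ be the numbers of earlier neighbours of $u$ in these two orderings. Every neighbour of $u$ precedes it in at least one of them, so
\begin{equation}\label{eq:fg}
f(u)\geq1,\qquad g(u)\geq1,\qquad f(u)+g(u)\geq d(u).
\end{equation}
For $u=y$, the middle inequality holds because $y$ is adjacent to $x$.

\medskip
\textbf{Case 1: $a$ is an integer.} Then $d(u)\geq w(u)+1$ for $u\neq x$, and we claim that
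\[
(w(u)-f(u))_++(w(u)-g(u))_+\leq w(u)-1.
\]
If one summand vanishes, this follows from the first two inequalities in \eqref{eq:fg}. Otherwise it follows from the third. Adding the costs of the two orderings, we obtain
\begin{align*}
2\kappa(B,x)&\leq 2w(x)+\sum_{u\neq x}(w(u)-1)\\
&=w(x)+1+(a-1)v_1(B)+(b-1)v_2(B).
\end{align*}
Since $w(x)+1<a+b$, this is smaller than the sum of the two bounds in \eqref{eq:stars}. Hence $\kappa(B,x)<\hr(B)$.

\medskip
\textbf{Case 2: $1<a\leq\frac{2b}{b+1}$.} We modify the first ordering by postponing the vertices of $V_1$ until they are needed. Place $x$ first, and go through the vertices $u\in V_2\setminus\{x\}$ in their original order. At $u$, select $j=\min\{f(u),b\}$ of its originally earlier neighbours, place those among them that are not yet placed, and then place $u$. At the end, place the remaining vertices of $V_1$. These last vertices cost nothing, as their degrees exceed $a$.

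A selected vertex other than $x$ has an originally earlier neighbour. That neighbour lies in $V_2$ and originally precedes $u$, so it has already been placed. Thus each newly placed selected vertex costs at most $a-1$, while $u$ costs at most $b-j$. The step at $u$ therefore costs at most
\begin{equation}\label{eq:step}
j(a-1)+b-j=b-(2-a)j.
\end{equation}
Modify the second ordering in the same way, using $g$. We have $d(u)\geq b+1$, so \eqref{eq:fg} gives $\min\{f(u),b\}+\min\{g(u),b\}\geq b+1$. The two steps at $u$ together cost at most $2b-(2-a)(b+1)\leq2(b-1)$. It follows that
\[
\kappa(B,x)\leq w(x)+(b-1)\,|V_2(B)\setminus\{x\}|.
\]
If $x\in V_2$, the right-hand side is $1+(b-1)v_2(B)<a+(b-1)v_2(B)$. If $x\in V_1$, it equals $a+(b-1)v_2(B)$, but the inequality is strict. Indeed, the step at $y$ in the second ordering selects only $x$, which is already placed, so \eqref{eq:step} overestimates its cost by $a-1$. In both cases \eqref{eq:stars} gives $\kappa(B,x)<\hr(B)$.
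\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:order}]
We use induction on $v(H)$. If $z$ is the only vertex, then $\kappa(H,z)=w(z)=\ir(H)$. Suppose that $v(H)\geq2$.

\medskip
\textbf{Case 1: some $u\neq z$ has $d(u)\leq w(u)$.} Put $s=w(u)-d(u)$, so that $\ir(H)=\ir(H-u)+s$. Lemma~\ref{lem:mono} gives $\hr(H)\geq\hr(H-u)+s$. Placing $u$ last shows that
\[
\ir(H)\leq\kappa(H,z)\leq\kappa(H-u,z)+s.
\]
Whichever alternative holds for $H-u$ therefore holds for $H$.

\medskip
\textbf{Case 2: every $u\neq z$ has $d(u)>w(u)$.} Take a component that contains a vertex other than $z$. If it has no cut vertex, call it $B$, and let $x=z$ if $z\in V(B)$ and let $x\in V(B)$ be arbitrary otherwise. If it has a cut vertex, then it has at least two end-blocks. In that case choose an end-block $B$, with cut vertex $x$, such that $z\notin V(B)\setminus\{x\}$.

Either way, the vertices of $B-x$ are different from $z$ and have all their neighbours in $B$. Their degrees are at least $2$, so $B$ is not a single edge, and hence is 2-connected. Thus Lemma~\ref{lem:block} applies to $B$ and $x$.

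Let $H_0$ be obtained from $H$ by deleting $V(B)\setminus\{x\}$, so that $H$ consists of $H_0$ and $B$ glued at $x$. Ordering $H_0$ first and then $B-x$ gives
\[
\kappa(H,z)\leq\kappa(H_0,z)+\kappa(B,x)-w(x).
\]
A collapse of $H_0$ and a collapse of $B$, glued at the images of $x$, form a collapse of $H$. Therefore
\[
\hr(H)\geq\hr(H_0)+\hr(B)-w(x).
\]
By induction $\kappa(H_0,z)\leq\hr(H_0)$, and by Lemma~\ref{lem:block} we have $\kappa(B,x)<\hr(B)$. Hence $\kappa(H,z)<\hr(H)$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:extremal} and~\ref{thm:spectrum}}

In this section $a=b=2$. In Theorem~\ref{thm:extremal}, some pairs of vertices may have no common neighbour. The next lemma lets us show that few embeddings are affected by such pairs.

\begin{lemma}\label{lem:reroot}
Let $F$ be critical, and let $S$ be a set of at most two vertices from one class of $F$. Then $F$ has a degenerate ordering that begins with the vertices of $S$.
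\end{lemma}

\begin{proof}
Repeatedly delete a vertex outside $S$ whose current degree is at most $2$. If only $S$ remains, we list $S$ and then the deleted vertices in reverse order.

Otherwise, the remaining graph has a component $J$ that contains a vertex outside $S$. All such vertices have degree at least $3$ in $J$. Hence $J$ is not a star, and $2e(J)\geq3v(J)-4$. By Lemma~\ref{lem:mono}, $J$ is critical, and both collapses in \eqref{eq:stars} are proper. Averaging them gives $2v(J)-e(J)>2+v(J)/2$. This says that $2e(J)<3v(J)-4$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extremal}]
Put $q=\sqrt n$ and $D=\sqrt t\,q$, and let $\Delta$ be the maximum degree. Clearly $\Delta\geq(1-o(1))D$. A star with $j$ leaves has $\hr=j+2$, and with its centre in the appropriate class it has at least $\Delta^j$ homomorphisms to $G_n$. So \eqref{eq:goal} implies $\Delta^j\leq q^{j+2+o(1)}$ for every $j$, which gives $\Delta=q^{1+o(1)}$.

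Conversely, suppose that $\Delta=q^{1+o(1)}$. The upper bound in \eqref{eq:goal} is Corollary~\ref{cor:upper}(c). For the lower bound, we first remove the large degrees. Summing over either class, we have $\sum d(u)(d(u)-1)\leq tn(n-1)$ and $\sum d(u)=(1+o(1))nD$. Consequently
\begin{equation}\label{eq:variance}
\sum(d(u)-D)^2=o(nD^2).
\end{equation}
If $d(u)>2D$, then $d(u)\leq2(d(u)-D)^2/D$. So only $o(nD)$ edges meet such vertices. Deleting these edges leaves a $(q,2t)$-bounded graph $G$ that still satisfies the hypotheses of the theorem, and hence also \eqref{eq:variance}.

For $j\leq2$, call a $j$-tuple of distinct vertices from one class of $G$ \emph{poor} if it has fewer than $q^{2-j}/2$ common neighbours. There are $o(q^{2j})$ poor $j$-tuples. This is trivial for $j=0$, and it follows from \eqref{eq:variance} for $j=1$. For $j=2$, the number of ordered pairs in one class that have a common neighbour is at least
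\[
\frac1t\sum d(u)(d(u)-1)\geq\frac1t\left(\frac{e(G)^2}{n}-e(G)\right)=(1-o(1))n^2,
\]
where the sum is over the other class.

We claim that $\inj(F,G)=\Omega(q^{\ir(F)})$ for every critical $F$. Applied to a critical collapse of $H$ with $\ir(F)=\hr(H)$, this gives the lower bound in \eqref{eq:goal}.

We use induction on $v(F)$. Let $u$ be a vertex of degree $j\leq2$, which exists by Corollary~\ref{cor:upper}(b). The graph $F-u$ is critical. By Lemmas~\ref{lem:reroot} and~\ref{lem:count}, a given $j$-tuple is the image of the neighbourhood of $u$ under $O(q^{\ir(F-u)-2j})$ injective homomorphisms from $F-u$. So only $o(q^{\ir(F-u)})$ of these homomorphisms send the neighbourhood to a poor tuple. Extending the others and using the induction hypothesis, we get
\[
\Hom(F,G)=\Omega\bigl(q^{\ir(F-u)+2-j}\bigr)=\Omega\bigl(q^{\ir(F)}\bigr).
\]
As $F$ is critical, each proper collapse $F'$ has $\hr(F')\leq\ir(F)-1$. By \eqref{eq:fibres} and Corollary~\ref{cor:upper}(c), only $O(q^{\ir(F)-1})$ homomorphisms from $F$ fail to be injective. The claim follows.
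\end{proof}

For Theorem~\ref{thm:spectrum}, we plant the same graph in two different places of $\Pi_q$. That isometric vertex sets of a distance-regular graph lead to cospectral perturbations is a principle due to Dalf\'o, van Dam and Fiol \cite{DDF}, who build on work of Schwenk. We verify the instance we need directly.

\begin{proof}[Proof of Theorem~\ref{thm:spectrum}]
Let $L$ be the disjoint union of $\lfloor q/(2(r^2+r+1))\rfloor$ copies of $\Pi_r$. It is $C_4$-free and $(r+1)$-regular, and it has $N$ vertices in each class, where $q/4\leq N\leq q/2$.

Choose disjoint sets $S,T\subseteq\mathbb{F}_q$ of size $N$. In affine coordinates $(\xi,\eta)$, let $Y$ be the set of points $(\tau,\tau^2)$ with $\tau\in T$, and let $X$ be the set of lines $\eta=2\sigma\xi-\sigma^2$ with $\sigma\in S$. No point of $Y$ lies on a line of $X$. Every line of $PG(2,q)$ contains at most two points of $Y$, and every point lies on at most two lines of $X$.

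Next, fix a point $p$ on a line $\ell$. Let $Y'$ consist of $N$ points of $\ell$ other than $p$, and let $X'$ consist of $N$ lines through $p$ other than $\ell$. Again, no point of $Y'$ lies on a line of $X'$.

We obtain $G_q$ from $\Pi_q$ by adding a copy of $L$ between $Y$ and $X$, and $G_q'$ by adding a copy of $L$ between $Y'$ and $X'$. All degrees are $q+1$ or $q+r+2$. Let $y\mapsto y'$ and $x\mapsto x'$ be the bijections that match the two copies of $L$.

\medskip
(a) Let $M$ be the point--line incidence matrix, and let $J$ be the all-ones matrix. Then $MM^{\top}=M^{\top}M=qI+J$, so $M$ is invertible. Consider the vectors $\one$, $e_y$ for $y\in Y$, and $Me_x$ for $x\in X$. They have the same Gram matrix as their primed counterparts, because
\[
\langle e_y,Me_x\rangle=0,\quad\langle Me_x,Me_{\tilde x}\rangle=q\delta_{x\tilde x}+1,\quad\langle\one,e_y\rangle=1,\quad\langle\one,Me_x\rangle=q+1
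\]
hold in both cases. So there is an orthogonal matrix $U$ with $U\one=\one$, $Ue_y=e_{y'}$ and $UMe_x=Me_{x'}$. It commutes with $J$, and hence with $MM^\top$. It follows that $W=M^{-1}UM$ is orthogonal. Moreover, $We_x=e_{x'}$ and $UMW^{\top}=M$. Therefore
\[
U\Bigl(M+\sum_{yx\in E(L)}e_ye_x^{\top}\Bigr)W^{\top}=M+\sum_{yx\in E(L)}e_{y'}e_{x'}^{\top}.
\]
The two biadjacency matrices thus have the same singular values, and the two graphs have the same spectrum.

\medskip
(b) Two vertices in the same class of $G_q$ are joined by exactly one path of length two in $\Pi_q$, and by at most one in $L$. By the choice of $X$ and $Y$, they are joined by at most four paths with one edge from each. All codegrees therefore lie between $1$ and $6$, and Theorem~\ref{thm:codegree} applies.

\medskip
(c) Codegrees in $G_q'$ are at most $K=1+2(r+1)=O(q^{1/m})$, and $G_q'$ is $(q,K)$-bounded. Consider a homomorphism $H\to G'_q$ that uses an edge of $L$. It corresponds to an injective homomorphism from a collapse $F$ of $H$ that sends some vertex $z$ into $Y'$. Order $F$ starting from $z$, which itself costs $2$. By Corollary~\ref{cor:upper}(a) and Lemma~\ref{lem:count}, the number of such homomorphisms is
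\[
O\bigl(NK^{m-1}q^{\hr(H)-2}\bigr)=O\bigl(q^{\hr(H)-1/m}\bigr).
\]
By Theorem~\ref{thm:planes}, this is $o(\Hom(H,\Pi_q))$.

\medskip
(d) Let $\Theta_j$ consist of two vertices joined by $j$ internally disjoint paths of length three. In $\Pi_q$, a point and a line are joined by at most $2q+1$ walks of length three. So $\Hom(\Theta_j,\Pi_q)=O(q^{j+4})$, and Theorem~\ref{thm:planes} gives $\hr(\Theta_j)\leq j+4$. In $G_q'$, every edge $y'x'$ of $L$ gives a walk $p,x',y',\ell$. Hence
\[
\Hom(\Theta_j,G_q')\geq(N(r+1))^j\geq4^{-j}q^{j+j/m}.
\]
For $j>4m$, this violates \eqref{eq:goal} along every subsequence.
\end{proof}

\section{Discussion and open problems}\label{sec:discussion}

Question 22 of \cite{BFHL} asks whether $\log_p\inj(H,\Pi_p)$ converges along the primes for every $H$. A known count shows that it does not. Add four two-point lines to the M\"obius--Kantor configuration, so that any two of its eight points lie on a line, and let $H$ be the incidence graph. An injective homomorphism from $H$ keeps distinct lines distinct, so it cannot make three non-collinear points collinear. It is therefore the same thing as a strong realisation of the configuration. By Glynn's formula \cite{Glynn}, recorded in \cite[Section 1]{KKLPW}, such a realisation exists in $PG(2,p)$ exactly when $x^2+x+1$ has a root in $\mathbb{F}_p$. So the sequence is non-negative for $p\equiv1\pmod 3$ and equals $-\infty$ for $p\equiv2\pmod3$.

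Szegedy asked whether $h(C_4,G_n)\to4$ forces the limit to be a combination of the limits $R(\beta,\alpha)$, see \cite[Section 4]{BFHL}. Theorem~\ref{thm:spectrum} shows that the limit need not lie in their closed convex hull. Take $m=5$, and let $\Lambda$ be a subsequential limit of $(G_q')$. Then $\Lambda(C_4)=4$ and $\Lambda(K_{2,3})=\Lambda(K_{3,2})=5$. The formula for $R_{a,b}$ extends continuously to $(a,b)\in[0,\infty]^2$, so every point of the closed convex hull has the form $\int R_{a,b}\,d\mu$ for a probability measure $\mu$. Suppose that $\Lambda$ has this form. We have $R_{a,b}(C_4)\leq4$, with equality only if $a,b\geq2$, so $\mu$ is supported on that region. There, the values of $R_{a,b}$ on $K_{2,3}$ and $K_{3,2}$ are $\min\{6,3+a\}$ and $\min\{6,3+b\}$. Hence $\mu$ is concentrated at $(2,2)$, contradicting part (d).

Conlon, Fox, Sudakov and Zhao \cite{CFSZ} call a graph $F$ \emph{tame} if it has $O(n^{v(F)-e(F)/2})$ homomorphisms to every $n$-vertex $C_4$-free graph of maximum degree at most $2\sqrt n$, and they give a recursive sufficient condition for this. Our results characterise the bipartite tame graphs: they are exactly the tight graphs for $a=b=2$. Indeed, Corollary~\ref{cor:upper}(c), applied to the bipartite double cover of the host, gives the bound $O(n^{\hr(F)/2})$, and Theorem~\ref{thm:planes} shows that planes attain it.

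We were not able to remove the assumption on the constant in Theorem~\ref{thm:extremal}. The upper bound in \eqref{eq:goal} does not need it, so what is missing is a lower bound on the number of copies of a critical graph. This is close to the problem of counting lemmas in $C_4$-free graphs studied in \cite{CFSZ}.

\begin{question}
Let $G_n$ be $C_4$-free, with $n$ vertices in each class, $n^{3/2-o(1)}$ edges and maximum degree $n^{1/2+o(1)}$. Must $(G_n)$ log-converge to $R(3/4,1/2)$?
\end{question}

Some restriction on $(a,b)$ is necessary in Theorem~\ref{thm:codegree}. For $1<a=b<2$, a disjoint union of about $q^{2-a}$ planes of order about $q^{a-1}$ satisfies (i) and (ii). However, it receives $q^{5a-4+o(1)}$ homomorphisms from $C_6$, whereas $\hr(C_6)=\max\{6a-6,4a-3\}<5a-4$. We do not know the exact set of pairs for which the theorem holds. In particular, for Steiner systems with $t=2$ our results cover $0<\gamma\leq1/4$, as well as projective planes, which have $\gamma=1/2$. They leave out the points and lines of $PG(3,q)$.

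\begin{question}
Does Corollary~\ref{cor:steiner} hold for $t=2$ and all $0<\gamma\leq1/2$?
\end{question}

Finally, projective planes are the generalised triangles, so it is natural to ask about larger girth.

\begin{question}
Let $k\in\{3,5\}$. Do the incidence graphs of generalised $(k+1)$-gons of order $(q,q)$ log-converge to $R_{a,a}$ with $a=k/(k-1)$?
\end{question}

\end{document}
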